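# A short proof of existence and uniqueness for parabolic systems with an implicit constitutive equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bulíček, Málek and Maringová on the system $\partial_tu-\operatorname{div}J=f$, $G(J,\nabla u)=0$, for all $p\in(1,\infty)$. It consists of two finite-dimensional lemmas and one Galerkin limit, and uses no theorem on maximal monotone graphs or operators. One of the four original hypotheses turns out to be unnecessary. We also determine exactly when the solution is unique. Uniqueness holds when the strict inequality in the hypotheses can be integrated along segments, as is done in the original proof. It can fail when that inequality holds only almost everywhere.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with Dirichlet boundary part $\Gamma_D$. Let $T>0$, $Q=(0,T)\times\Omega$, $1<p<\infty$ and $p'=p/(p-1)$. We identify $\mathbb R^{N\times d}$ with $\mathbb R^m$, $m=Nd$. Put
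$$H=L^2(\Omega;\mathbb R^N),\qquad V=\{v\in W^{1,p}(\Omega;\mathbb R^N)\cap H:\ v=0\text{ on }\Gamma_D\}.$$
With the norm $\|\nabla v\|_p+\|v\|_2$, the space $V$ is separable, reflexive and dense in $H$.

Let $G:\mathbb R^m\times\mathbb R^m\to\mathbb R^m$, $f\in L^{p'}(0,T;V^*)$ and $u_0\in H$. A *weak solution* is a pair $(u,J)$ with
$$u\in L^p(0,T;V)\cap C([0,T];H),\quad \partial_tu\in L^{p'}(0,T;V^*),\quad J\in L^{p'}(Q;\mathbb R^m),$$
such that $u(0)=u_0$ and
$$\langle\partial_tu,v\rangle+\int_\Omega J\cdot\nabla v=\langle f,v\rangle\quad\text{for a.e. }t\text{ and all }v\in V,\tag{1}$$
$$G(J,\nabla u)=0\quad\text{a.e. in }Q.\tag{2}$$

We call $(J,D)$ a *null point* if $G(J,D)=0$. Matrix inequalities refer to quadratic forms. The hypotheses of [BMM] are:

- **(G1)** $G$ is Lipschitz and $G(0,0)=0$.
- **(G2)** Almost everywhere, $G_J\ge0$, $G_D\le0$, $G_J-G_D>0$ and $G_DG_J^{\mathsf T}\le0$.
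- **(G3)** Either $\liminf_{|J|\to\infty}G(J,D)\cdot J>0$ for all $D$, or $\limsup_{|D|\to\infty}G(J,D)\cdot D<0$ for all $J$.
- **(G4)** There are $c_1,c_2>0$ such that $J\cdot D\ge c_1(|J|^{p'}+|D|^p)-c_2$ at all null points.

Their main theorem [BMM, Theorem 2.1] states that under (G1)–(G4) a weak solution exists and $u$ is unique.

### 1.2 The result

**Theorem.** *Let $G$ be locally Lipschitz with $G(0,0)=0$. Assume (G4) and*
$$G_J-G_D\ge0,\qquad G_DG_J^{\mathsf T}\le0\qquad\text{a.e.}\tag{H}$$

*(a) A weak solution exists for all $f\in L^{p'}(0,T;V^*)$ and $u_0\in H$.*

*(b) The function $u$ is unique if*
$$G(J+E,D-E)=G(J,D)=0\quad\text{implies}\quad E=0.\tag{S}$$

*(c) Conversely, if $u$ is unique for all $f$ and $u_0$, then (S) holds.*

Part (a) is the existence statement of [BMM] without (G3) and with a weaker form of (G2).

Condition (S) is what the strict inequality in (G2) yields when it is integrated along a segment:
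$$\big(G(J+E,D-E)-G(J,D)\big)\cdot E=\int_0^1(G_J-G_D)(J+sE,D-sE)E\cdot E\,ds>0\quad(E\ne0).$$
The original proof uses (G2) in exactly this way [BMM, Lemma 3.4, Step 2]. With that reading of (G2), parts (a) and (b) contain the whole of their theorem.

If "almost everywhere" is taken literally, the segment may lie in the exceptional set, and then the uniqueness assertion of [BMM] can be false. Section 5 gives a counterexample. By (c), parts (a) and (b) prove the theorem of [BMM] **for every $G$ for which it is true**.

### 1.3 Earlier proofs

The proof in [BMM] is the only one I know that starts from (G1)–(G4). It first argues that the null set is a maximal monotone graph (Lemmas 3.3 and 3.4). It then passes to the limit in the PDE three times:

1. a Galerkin limit for a regularised $2$-coercive problem (Appendix C);
2. removal of the regularisation in spaces with exponents $\min\{p,2\}$ and $\min\{p',2\}$, through a convergence lemma that uses a double limit and Lebesgue points (Lemma 4.5);
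3. removal of an extra regularity assumption on $f$.

The sequel [BMM2] builds on the same regularisation.

Other methods are available once a maximal monotone graph is given. One can mollify a measurable selection and use a localised Minty lemma [BGMS, ST]. One can also prove that the induced operator between function spaces is maximal monotone [CDD] and apply abstract surjectivity theorems [Z, Chapter 32]. For elliptic problems, [FMT] describes the graph by a $1$-Lipschitz map. To give the present theorem, each of these methods also needs the passage from $G$ to the graph.

### 1.4 What is new

The Galerkin and energy argument is classical [L]. Three observations replace the machinery around it.

1. **The null set need not be analysed.** It suffices to find one rotated $1$-Lipschitz graph inside it. The Lipschitz bound and $G(0,0)=0$ give the compactness for which (G3) was used.
2. **A bounded regularisation does not change the exponent $p$.** We move the gradient variable by at most $1/n$. One limit, taken in the natural spaces and with the given $f$, then suffices.
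3. **One explicit test pair identifies the limit.** By (G4), this pair automatically lies in $L^{p'}\times L^p$. No measurable selection, localisation or maximality theorem is needed.

The rotation is due to Minty [M]; see also [AA, FMT]. The test pair is the one from the easy half of his theorem, used pointwise. The perturbation of $G$ in Lemma 2 is proposed, but not pursued, in [BMM, Remark 4.4]. Our use of transposes adapts Step 3 of their Lemma 3.4. The bounded regularisation is a variant of Yosida's and gives an approximate selection in the spirit of Cellina [C]. Simultaneous discretisation and regularisation limits appear, for example, in [GGMT].

### 1.5 Standard tools

Besides the theorems of Rademacher and Arzelà–Ascoli, Carathéodory's existence theorem for ODEs, Gronwall's lemma and weak compactness, we use three facts.

**(B)** *Brouwer's theorem.* A continuous field $X:\mathbb R^m\to\mathbb R^m$ with $X(x)\cdot x\ge0$ for $|x|=R$ has a zero in $|x|\le R$.

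**(E)** *Energy identity* [Z, Proposition 23.23]. If $u\in L^p(0,T;V)$ and $\partial_tu\in L^{p'}(0,T;V^*)$, then $u\in C([0,T];H)$ and
$$\tfrac12\|u(t)\|_2^2-\tfrac12\|u(0)\|_2^2=\int_0^t\langle\partial_tu,u\rangle .$$

**(M)** Let $g:\mathbb R^m\times\mathbb R^m\to\mathbb R^m$, $g=g(a,b)$, be locally Lipschitz. If $g_b\ge\lambda I$ a.e., then
$$(g(a,b)-g(a,b'))\cdot(b-b')\ge\lambda|b-b'|^2\quad\text{for all }a,b,b'.$$
If the operator norm of $g_b$ is at most $1$ a.e., then $g(a,\cdot)$ is $1$-Lipschitz for every $a$. To see this, mollify $g$ in both variables, integrate along the segment and pass to the limit.

## 2. Two finite-dimensional lemmas

**Lemma 1.** *Let $\Psi:\mathbb R^m\to\mathbb R^m$ be continuous and strictly monotone, that is, $(\Psi(x)-\Psi(x'))\cdot(x-x')>0$ for $x\ne x'$. If $|\Psi(x)|\to\infty$ as $|x|\to\infty$, then $\Psi$ is a homeomorphism of $\mathbb R^m$.*

*Proof.* This is classical. Fix $y$, put $r=1+|y-\Psi(0)|$, and let $\varepsilon>0$. For $|x|=r/\varepsilon$,
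$$(\Psi(x)+\varepsilon x-y)\cdot x\ge\varepsilon|x|^2-r|x|=0.$$
By (B), there is $x_\varepsilon$ with $\Psi(x_\varepsilon)+\varepsilon x_\varepsilon=y$ and $\varepsilon|x_\varepsilon|\le r$. Thus $\Psi(x_\varepsilon)$ is bounded, and hence so is $x_\varepsilon$. Any limit point as $\varepsilon\to0$ solves $\Psi(x)=y$. Strict monotonicity gives injectivity. The inverse is locally bounded and has closed graph, so it is continuous. ∎

**Lemma 2.** *Let $G$ be locally Lipschitz and satisfy $G(0,0)=0$ and (H). Then there is a $1$-Lipschitz map $\varphi:\mathbb R^m\to\mathbb R^m$ such that*
$$G(z+\varphi(z),\,z-\varphi(z))=0\quad\text{for all }z.$$

*Proof.* Fix $\delta>0$ and put $F(z,w)=G(z+w,z-w)+\delta w$. Outside a set $\mathcal N$ of measure zero, $F$ is differentiable, with
$$F_z=G_J+G_D,\qquad F_w=G_J-G_D+\delta I\ge\delta I,$$
and (H) gives, for all $\eta\in\mathbb R^m$,
$$|F_w^{\mathsf T}\eta|^2-|F_z^{\mathsf T}\eta|^2=-4\,\eta\cdot G_DG_J^{\mathsf T}\eta+2\delta\,\eta\cdot(G_J-G_D)\eta+\delta^2|\eta|^2\ge0.\tag{3}$$

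By (M) and Lemma 1, the equation $F(z,w)=y$ has a unique solution $w=W(z,y)$ for all $z,y$. If also $w'=W(z',y')$, then (M) gives
$$\delta|w|\le|y-F(z,0)|,\qquad \delta|w-w'|\le|F(z',w)-y'|\le|F(z',w)-F(z,w)|+|y-y'|.$$
So $W$ is locally bounded and locally Lipschitz.

The locally Lipschitz map $(z,w)\mapsto(z,F(z,w))$ sends $\mathcal N$ to a set of measure zero. Hence, for a.e. $(z,y)$, the map $W$ is differentiable and $(z,W(z,y))\notin\mathcal N$. At such points the chain rule gives $F_z+F_wW_z=0$, so by (3)
$$|W_z^{\mathsf T}F_w^{\mathsf T}\eta|=|F_z^{\mathsf T}\eta|\le|F_w^{\mathsf T}\eta|\quad\text{for all }\eta.$$
Since $F_w$ is invertible, $W_z$ has operator norm at most $1$.

By (M), $\varphi_\delta=W(\cdot,0)$ is $1$-Lipschitz. Moreover,
$$\varphi_\delta(0)=0,\qquad G(z+\varphi_\delta(z),z-\varphi_\delta(z))=-\delta\varphi_\delta(z).$$
By Arzelà–Ascoli, $\varphi_\delta$ converges locally uniformly along some sequence $\delta\to0$. The limit is the required map. ∎

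From now on we write
$$j(z)=z+\varphi(z),\qquad e(z)=z-\varphi(z).$$
Each pair $(j(z),e(z))$ is a null point, and $j(z)+e(z)=2z$. Since $\varphi$ is $1$-Lipschitz, $e$ is monotone and
$$(j(z)-j(z'))\cdot(e(z)-e(z'))=|z-z'|^2-|\varphi(z)-\varphi(z')|^2\ge0.\tag{4}$$

## 3. Existence: proof of (a)

The positive constants $c$ and $C$ below do not depend on $n$.

**Step 1: a bounded regularisation.** By (G4) and Young's inequality,
$$|J|\le C(1+|D|^{p-1})\quad\text{at all null points.}\tag{5}$$
Since $2z=j(z)+e(z)$, it follows that $|e(z)|\to\infty$ as $|z|\to\infty$. Put
$$\Psi_n(z)=e(z)+\frac1n\,\frac{z}{\sqrt{1+|z|^2}}.$$
The added term is bounded by $1/n$. It is strictly monotone, being the gradient of a strictly convex function. By Lemma 1, $\Psi_n$ is a homeomorphism. So the maps
$$S_n=j\circ\Psi_n^{-1},\qquad R_n=e\circ\Psi_n^{-1}$$
are continuous, and
$$|R_n(\xi)-\xi|\le1/n\quad\text{for all }\xi.\tag{6}$$
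Apply (5) and (G4) to the null point $(S_n(\xi),R_n(\xi))$. With (6) and Young's inequality, this gives
$$|S_n(\xi)|\le C(1+|\xi|^{p-1}),\qquad S_n(\xi)\cdot\xi\ge c\big(|S_n(\xi)|^{p'}+|\xi|^p\big)-C.\tag{7}$$

**Step 2: Galerkin approximation.** Choose $v_1,v_2,\dots\in V$ that are orthonormal in $H$ and have dense span in $V$. We seek $u_n(t)=\sum_{i\le n}a_i(t)v_i$ such that, with $J_n=S_n(\nabla u_n)$,
$$(\partial_tu_n,v_i)+\int_\Omega J_n\cdot\nabla v_i=\langle f,v_i\rangle,\qquad (u_n(0),v_i)=(u_0,v_i)\qquad(i\le n).\tag{8}$$
The integral is continuous in $(a_1,\dots,a_n)$ by (7) and dominated convergence. By Carathéodory's theorem, (8) has an absolutely continuous local solution, which continues as long as it stays bounded. It satisfies $\|u_n(0)\|_2\le\|u_0\|_2$ and
$$\tfrac12\|u_n(t)\|_2^2+\int_0^t\!\!\int_\Omega J_n\cdot\nabla u_n=\tfrac12\|u_n(0)\|_2^2+\int_0^t\langle f,u_n\rangle.\tag{9}$$
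Use (7) on the left, and on the right use
$$\langle f,u_n\rangle\le\tfrac c2\|\nabla u_n\|_p^p+C\|f\|_{V^*}^{p'}+\|f\|_{V^*}\big(1+\|u_n\|_2^2\big).$$
Gronwall's lemma shows that $u_n$ exists on $[0,T]$ and that
$$\sup_t\|u_n(t)\|_2^2+\int_Q\big(|J_n|^{p'}+|\nabla u_n|^p\big)\le C.$$
Along a subsequence, therefore,
$$u_n\rightharpoonup u\ \text{ in }L^p(0,T;V),\qquad J_n\rightharpoonup J\ \text{ in }L^{p'}(Q),\qquad u_n(T)\rightharpoonup\chi\ \text{ in }H.$$

**Step 3: the balance law.** Multiply (8) by $\theta\in C^1([0,T])$, integrate by parts in time and let $n\to\infty$. For $v=v_i$, and then for all $v\in V$ by density,
$$(\chi,v)\theta(T)-(u_0,v)\theta(0)-\int_0^T(u,v)\,\theta'=\int_0^T\Big(\langle f,v\rangle-\int_\Omega J\cdot\nabla v\Big)\theta .$$
Compactly supported $\theta$ give $\partial_tu\in L^{p'}(0,T;V^*)$ and (1). By (E), $u\in C([0,T];H)$. General $\theta$ then give $u(0)=u_0$ and $u(T)=\chi$. Now (9), weak lower semicontinuity of the norm, (E) and (1) yield
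$$\limsup_n\int_QJ_n\cdot\nabla u_n\le\tfrac12\|u_0\|_2^2-\tfrac12\|u(T)\|_2^2+\int_0^T\langle f,u\rangle=\int_QJ\cdot\nabla u.\tag{10}$$

**Step 4: the constitutive equation.** Write $D=\nabla u$ and define the measurable functions
$$\bar J=j\Big(\frac{J+D}2\Big),\qquad\bar D=e\Big(\frac{J+D}2\Big).$$
Then $G(\bar J,\bar D)=0$ and $\bar J+\bar D=J+D$. Hence
$$(J-\bar J)\cdot(D-\bar D)=-|J-\bar J|^2\le0.\tag{11}$$
By (G4) and (11), we have pointwise
$$c_1\big(|\bar J|^{p'}+|\bar D|^p\big)-c_2\le\bar J\cdot\bar D\le\bar J\cdot D+J\cdot\bar D-J\cdot D.$$
Young's inequality gives $|\bar J|^{p'}+|\bar D|^p\le C(1+|J|^{p'}+|D|^p)$. Thus $\bar J\in L^{p'}(Q)$ and $\bar D\in L^p(Q)$.

Put $D_n=R_n(\nabla u_n)$. By (6), $D_n-\nabla u_n\to0$ uniformly. Using first (4), then (10) with the weak convergences, and finally (11), we get
$$0\le\limsup_n\int_Q(J_n-\bar J)\cdot(D_n-\bar D)\le\int_Q(J-\bar J)\cdot(D-\bar D)=-\int_Q|J-\bar J|^2.$$
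So $J=\bar J$ a.e., and hence $\nabla u=\bar D$ a.e. This proves (2). ∎

## 4. Uniqueness: proof of (b)

Let $(J,D)$ be a null point and put $z=(J+D)/2$. The null point $(j(z),e(z))$ has the same sum of components, so by (S) it equals $(J,D)$. Thus (4) applies to any two null points.

If $(u_1,J_1)$ and $(u_2,J_2)$ are weak solutions with the same data, then (1) and (E) give
$$\tfrac12\|u_1(t)-u_2(t)\|_2^2=-\int_0^t\!\!\int_\Omega(J_1-J_2)\cdot(\nabla u_1-\nabla u_2)\le0.\qquad∎$$

This completes the proof of existence and uniqueness.

## 5. Complement: condition (S) is sharp

Nothing in this section is used above.

### 5.1 When (G2) gives (S)

Under (G1) and (G2), condition (S) holds in each of the following cases.

1. The exceptional set, where $G$ is not differentiable or $G_J-G_D>0$ fails, contains no nondegenerate segment.
2. $G_J-G_D\ge\lambda I$ a.e. for some $\lambda>0$. All five examples in [BMM, Appendix A] satisfy this with $\lambda=1$.

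Indeed, suppose that (S) fails for some $E\ne0$, and put $k(s)=G(J+sE,D-sE)\cdot E$. Then $k(0)=k(1)=0$. Apply (M) to $(z,w)\mapsto G(z+w,z-w)$.

In case 2 it gives $k(1)-k(0)\ge\lambda|E|^2$, a contradiction. In case 1 it shows that $k$ is nondecreasing, so $k=0$ on $[0,1]$. Then $(G_J-G_D)E\cdot E=0$ at every point of the segment where $G$ is differentiable. The whole segment is exceptional, again a contradiction.

### 5.2 The literal hypotheses (G1)–(G4) do not imply uniqueness

Fix a unit vector $a\in\mathbb R^m$ and recall that $m\ge2$. The convex function
$$\rho(x)=|x-a|+|x+a|-2\ge0$$
vanishes exactly on the segment $[-a,a]$. Put $h=\rho\nabla\rho$, with $h(\pm a)=0$, and
$$G(J,D)=h(J-D).$$
Since $|\nabla\rho|\le2$, the map $h$ is continuous. By convexity of $\rho$, it vanishes exactly on $[-a,a]$. For $x\ne\pm a$,
$$h'(x)=\nabla\rho\otimes\nabla\rho+\rho\,\Big(\frac{\Pi_-}{|x-a|}+\frac{\Pi_+}{|x+a|}\Big),$$
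where $\Pi_\pm$ is the orthogonal projection onto $(x\pm a)^\perp$. We check the four hypotheses with $p=2$.

- **(G1).** We have $\rho\le2|x\pm a|$, so $\|h'\|\le8$. Also $h(0)=0$.
- **(G2).** Off the line $\mathbb Ra$, which has measure zero, $\rho>0$ and the vectors $x\pm a$ are linearly independent. So $h'$ is symmetric and positive definite there. Finally, $G_J=-G_D=h'$ and $G_DG_J^{\mathsf T}=-(h')^2$.
- **(G3).** Convexity gives $\nabla\rho(x)\cdot x\ge\rho(x)$. With $x=J-D$, we get $G(J,D)\cdot J\ge\rho(x)(\rho(x)-2|D|)\to\infty$ as $|J|\to\infty$.
- **(G4).** At null points $|J-D|\le1$, so $2J\cdot D\ge|J|^2+|D|^2-1$.

For $f=0$ and $u_0=0$, the pair $(0,0)$ is a weak solution. To find another, take a nonzero $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$. Let $u$ be the weak solution of
$$\partial_tu-\Delta u=\operatorname{div}(\psi a),\qquad u(0)=0.$$
The right-hand side is nonzero, because $\psi$ cannot be constant in the direction of a nonzero row of $a$. Hence $u\ne0$. Since $\psi a\in[-a,a]$, the pair $(u,\nabla u+\psi a)$ is a second weak solution with zero data.

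### 5.3 Proof of (c)

Assume that $u$ is unique for all data. For each $D$, the set $Z(D)=\{J:G(J,D)=0\}$ is compact by (5). It is nonempty, since by (6) and (7) it contains a limit point of $S_n(D)$.

*Claim.* For every null point $(J_0,D_0)$ and every $\xi\in\mathbb R^m$, there is $z$ with $e(z)=D_0$ and $j(z)\cdot\xi\ge J_0\cdot\xi$.

Choose continuous piecewise affine functions $u,v$, with finitely many pieces and compact support in $\Omega$, such that $\nabla u=D_0$ and $\nabla v=\xi$ on a common simplex $\sigma$. The pair $(\nabla u,\nabla v)$ takes finitely many values. For each value, let $J^*$ maximise $K\cdot\nabla v$ over $K\in Z(\nabla u)$. Then $(u,J^*)$ is a time-independent weak solution for the data
$$u_0=u,\qquad \langle f,w\rangle=\int_\Omega J^*\cdot\nabla w.$$

By uniqueness, the solution constructed in Section 3 for these data has the form $(u,J)$. By Step 4, $(J,\nabla u)$ takes values in the range of $(j,e)$. Testing both equations with $v$ gives
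$$\int_Q(J^*-J)\cdot\nabla v=0.$$
The integrand is nonnegative by the choice of $J^*$, so it vanishes a.e. Hence $J\cdot\xi=J^*\cdot\xi\ge J_0\cdot\xi$ a.e. on $(0,T)\times\sigma$. This proves the claim.

Now let $(J_1,D_1)$ and $(J_2,D_2)$ be null points. Apply the claim to the first with $\xi=D_2-D_1$ and to the second with $\xi=D_1-D_2$, obtaining $z_1$ and $z_2$. By (4),
$$(J_1-J_2)\cdot(D_1-D_2)\ge(j(z_1)-j(z_2))\cdot(e(z_1)-e(z_2))\ge0.$$
For null points $(J+E,D-E)$ and $(J,D)$, this reads $-|E|^2\ge0$. So (S) holds. ∎

## References

[AA] G. Alberti, L. Ambrosio, *A geometrical approach to monotone functions in $\mathbb R^n$*, Math. Z. 230 (1999), 259–316.

[BGMS] M. Bulíček, P. Gwiazda, J. Málek, A. Świerczewska-Gwiazda, *On unsteady flows of implicitly constituted incompressible fluids*, SIAM J. Math. Anal. 44 (2012), 2756–2801.

[BMM] M. Bulíček, J. Málek, E. Maringová, *On nonlinear problems of parabolic type with implicit constitutive equations involving flux*, Math. Models Methods Appl. Sci. 31 (2021); arXiv:2009.06917. Statement numbers refer to the arXiv version.

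[BMM2] M. Bulíček, J. Málek, E. Maringová, *On unsteady internal flows of incompressible fluids characterized by implicit constitutive equations in the bulk and on the boundary*, arXiv:2301.12834.

[C] A. Cellina, *Approximation of set valued functions and fixed point theorems*, Ann. Mat. Pura Appl. 82 (1969), 17–24.

[CDD] V. Chiadò Piat, G. Dal Maso, A. Defranceschi, *G-convergence of monotone operators*, Ann. Inst. H. Poincaré Anal. Non Linéaire 7 (1990), 123–160.

[FMT] G. Francfort, F. Murat, L. Tartar, *Monotone operators in divergence form with $x$-dependent multivalued graphs*, Boll. Unione Mat. Ital. (8) 7-B (2004), 23–59.

[GGMT] P. A. Gazca-Orozco, F. Gmeineder, E. Maringová Kokavcová, T. Tscherpel, *A Nitsche method for incompressible fluids with general dynamic boundary conditions*, arXiv:2502.09550.

[L] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.

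[M] G. J. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29 (1962), 341–346.

[ST] E. Süli, T. Tscherpel, *Fully discrete finite element approximation of unsteady flows of implicitly constituted incompressible fluids*, arXiv:1804.02264.

[Z] E. Zeidler, *Nonlinear Functional Analysis and its Applications*, vols. II/A and II/B, Springer, 1990.
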